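\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={15cm,23cm}]{geometry}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ent}{\mathsf{S}}
\newcommand{\ent}{\mathsf{s}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The least entropy of scarred eigenfunctions\\ of quantum star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
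\maketitle

\begin{abstract}
We find the sharp constant term in the least Shannon entropy of quantum limits on a star graph with $B$ bonds, incommensurate lengths, and a Fourier transform matrix at the centre. The least entropy is $\frac12\log B+\log 2+\Delta(B)$, where $\Delta(B)$ depends on the arithmetic of $B$. It vanishes exactly when $B$ is a square, it is always smaller than $\frac12\log(\rme/2)$, and it tends to this value if and only if the square-free part of $B$ tends to infinity. The bounds previously known were $0\leq\Delta(B)\leq\log2+o(1)$. For equi-transmitting star graphs we prove a stronger lower bound than was known, and show that it is attained exactly for infinitely many $B$.
\end{abstract}

\section{Introduction}

How strongly can the eigenfunctions of a chaotic quantum system concentrate? Entropy gives a way to make this question quantitative. On compact hyperbolic surfaces every quantum limit has at least half of the maximal entropy \cite{AN}, and for quantum cat maps there are limits with half of their mass on a periodic orbit \cite{FND}.

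Quantum graphs are a setting in which precise answers can be hoped for. For Kirchhoff vertex conditions, scars on star graphs were constructed in \cite{BKW}, and Colin de Verdi\`ere \cite{CdV} described the quantum limits of general graphs. More recently Nietschmann \cite{Nie} showed that Kirchhoff stars realise every admissible multifractal scaling law. Entropy bounds for eigenfunctions of graphs were introduced by Kameni and Schubert \cite{KS}.

The work closest to ours is that of Berkolaiko and Winn \cite{BW}. They studied stars with $B$ bonds whose central scattering matrix is a Fourier transform matrix or an equi-transmitting matrix \cite{HSW}; such graphs are expected to have random matrix spectral statistics. In the Fourier case they showed that every eigenvector has Shannon entropy at least $\frac12\log B+\log2$. They also constructed quantum limits with about half of their mass on one bond, and with entropy $\frac12\log B+2\log2+o(1)$. The difference of $\log 2$ between these values is discussed in \cite[section 3.5]{BW}, and is left unresolved there.

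In this article we show that, for most $B$, neither value is the true minimum. Along the primes, for example, the least entropy is
\[
\tfrac12\log B+\log2+\tfrac12\log(\rme/2)+o(1).
\]
The new constant comes from the entropic uncertainty principle on the \emph{real line} \cite{Hir,Bec,BBM}. It is approached by a Gaussian profile spread over about $\sqrt B$ bonds. A smaller constant is possible only when $B$ is a bounded multiple of a square.

Most of our effort goes into the lower bound. The cases of equality in the finite uncertainty principle are known \cite{OP,Abd}, and Fournier \cite{Fou} and Eisner and Tao \cite{ET} described the functions which nearly give equality in the Hausdorff--Young inequality. Results of that kind give some positive gap, but not its size. We obtain the sharp constant from a Hausdorff--Young inequality on cyclic groups (proposition \ref{prop:HY}), which may have other uses.

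\section{Quantum graphs}\label{sec:two}

We use the scattering description of quantum graphs, with the conventions of \cite{BW}. A star graph has $B$ bonds of lengths $L_1,\dots,L_B$, a unitary $B\times B$ scattering matrix $\Sigma$ at the centre, and Kirchhoff conditions at the leaves. For a diagonal unitary matrix $P$ put
\begin{equation}
U(P)=\begin{pmatrix}0&P\Sigma\\ P&0\end{pmatrix}.
\end{equation}
An \emph{eigenvector} of the graph, with eigenvalue $k>0$, is a unit vector $\vec a\in\C^{2B}$ fixed by $U(P)$ for $P=\operatorname{diag}\{\rme^{\rmi kL_1},\dots,\rme^{\rmi kL_B}\}$. Its mass on bond $j$ is $|a_j|^2+|a_{j+B}|^2$. A \emph{quantum limit} is a limit of eigenvectors whose eigenvalues tend to infinity. The quantum limits form a closed set. The lengths are \emph{incommensurate} if they are linearly independent over $\Q$.

We need the following result of Colin de Verdi\`ere \cite{CdV}, in the form given in \cite[theorem 2.1]{BW}.

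\begin{theorem}\label{thm:cdv}
Let the lengths be incommensurate. If $P$ is a diagonal unitary matrix and $\ker(I-U(P))$ is one-dimensional, then its unit vectors are quantum limits.
\end{theorem}

The Shannon entropies of unit vectors $\vec a\in\C^{2B}$ and $\vec x\in\C^B$ are
\[
\Ent(\vec a)=-\sum_{b=1}^{2B}|a_b|^2\log|a_b|^2,\qquad
\ent(\vec x)=-\sum_{j=1}^{B}|x_j|^2\log|x_j|^2 .
\]
Write $|\vec x|$ for the vector of moduli of the entries of $\vec x$, and define
\begin{equation}\label{eq:smin}
\ent_{\min}(\Sigma)=\min\{\ent(\vec x):\ \|\vec x\|=1,\ |\Sigma\vec x|=|\vec x|\}.
\end{equation}
The constraint set is compact, and contains the unit eigenvectors of $\Sigma$. Our first result says that degeneracies never prevent this minimum from being reached.

\begin{theorem}\label{thm:var}
For any unitary $\Sigma$, all eigenvectors and quantum limits of the star graph satisfy $\Ent(\vec a)\geq\ent_{\min}(\Sigma)+\log2$. If the lengths are incommensurate, then some quantum limit gives equality.
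\end{theorem}

Let $\F_B=(B^{-1/2}\rme^{2\pi\rmi jl/B})_{j,l\in\Z/B\Z}$ be the Fourier transform matrix, and put
\[
\Delta(B)=\ent_{\min}(\F_B)-\tfrac12\log B .
\]
By theorem \ref{thm:var}, the least entropy of a quantum limit of a Fourier star with incommensurate lengths is exactly $\frac12\log B+\log2+\Delta(B)$. In this notation, theorems 2.2 and 2.3 of \cite{BW} give
\begin{equation}\label{eq:BW}
0\leq\Delta(B)\leq\log2+\mathrm O(B^{-1/2}\log B).
\end{equation}
Let $q(B)$ be the square-free part of $B$, that is, the least $q$ for which $B=qr^2$ with $r$ an integer. Let
\[
\beta=\tfrac12\log(\rme/2)=0.1534\ldots
\]
Our main result is as follows.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] For every $B$ we have $\Delta(B)\leq\beta-\frac23\rme^{-\pi q(B)/2}$.
\item[(ii)] For a sequence $(B_n)$, we have $\Delta(B_n)\to\beta$ if and only if $q(B_n)\to\infty$.
\item[(iii)] If $B$ is a square then $\Delta(B)=0$. There is an absolute constant $c_0>0$ such that $\Delta(B)\geq c_0$ for all other $B$.
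\end{enumerate}
\end{theorem}

In particular $\sup_B\Delta(B)=\beta$, and $\Delta(B)\to\beta$ along the primes, along the square-free numbers, and along a set of integers of density one. The lower bound in (ii) is the case $\alpha=0$ of the next theorem, which also measures the cost of concentrating on few bonds.

\begin{theorem}\label{thm:lower}
Let $q(B_n)\to\infty$ and $0\leq\alpha<1$. Let $\vec a_n$ be an eigenvector or a quantum limit of a Fourier star with $B_n$ bonds of any lengths. Suppose that $\vec a_n$ has mass at least $\alpha$ on some set of $o(B_n^{1/2})$ bonds. Then
\[
\liminf_{n\to\infty}\Big(\Ent(\vec a_n)-\tfrac12\log B_n-\log2\Big)\geq\min\{\log2,\ \beta-\log(1-\alpha)\}.
\]
\end{theorem}

For $\alpha\geq0.42$ the right-hand side is $\log2$. So, as $q(B)\to\infty$, the scars of \cite{BW} are optimal among half-localised states. The states of least entropy look quite different: their mass on any $o(B^{1/2})$ bonds tends to zero.

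A unitary matrix is \emph{equi-transmitting} if its diagonal vanishes and its other entries have modulus $(B-1)^{-1/2}$. For such matrices, \cite{BW} gives the lower bound $\frac12\log(B-1)+\log2$ (see also \cite{KS}), and quantum limits of entropy $\frac12\log(B-1)+2\log2$. We improve the first statement for every matrix, and the second for an infinite family.

\begin{theorem}\label{thm:equi}
All eigenvectors and quantum limits of an equi-transmitting star graph satisfy
\begin{equation}\label{eq:equi}
\Ent(\vec a)\geq\log\big(1+\sqrt{B-1}\big)+\log2 .
\end{equation}
If $B=r^2+1$ with $r$ an odd prime power, then there is an equi-transmitting matrix for which, for all incommensurate lengths, some quantum limit gives equality.
\end{theorem}

Some questions remain. Our proof of theorem \ref{thm:main}(ii) uses compactness and gives no rate of convergence. When $q(B)>1$ stays bounded we do not find the value of $\Delta(B)$. We prove that $\Delta(B)\leq\Delta(q(B))$, but do not know whether equality always holds. Nor do we determine the least entropy for each individual equi-transmitting matrix.

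Theorems \ref{thm:var}--\ref{thm:lower} are proved in section \ref{sec:three}, apart from one inequality which occupies section \ref{sec:four} and one calculation which is placed in appendix \ref{app}. Theorem \ref{thm:equi} is proved in section \ref{sec:five}.

\section{Star graphs with non-Kirchhoff scattering matrices}\label{sec:three}

\subsection{Outline of the argument}

A minimiser $\vec x$ of \eqref{eq:smin} may lie in a highly degenerate eigenspace, so that theorem \ref{thm:cdv} does not apply to it. We shall perturb the length of bond $j$ in proportion to $-\log|x_j|^2$. Minimality of the entropy then forces $\vec x$ to split off from the rest of the eigenspace.

The upper bounds on $\Delta(B)$ come from Dirac combs and periodic Gaussians. For the lower bound, we show that a vector of low entropy gives a large value of a Hausdorff--Young quotient on $\Z/B\Z$. As $B\to\infty$, the functions which maximise this quotient are modelled on a locally compact abelian group. If that group has a factor $\R$, then Beckner's inequality applies. If it has none, then it has a compact open subgroup, and this forces $B$ to be a bounded multiple of a square.

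\subsection{Minimisers are quantum limits}

The equation $U(P)\vec a=\vec a$ is equivalent to
\begin{equation}\label{eq:ax}
\vec a=\frac1{\sqrt2}\begin{pmatrix}P^{-1}\vec x\\ \vec x\end{pmatrix},\qquad P^2\Sigma\vec x=\vec x .
\end{equation}
In this case $\Ent(\vec a)=\ent(\vec x)+\log2$, and the mass on bond $j$ is $|x_j|^2$. A vector $\vec x$ satisfies $P^2\Sigma\vec x=\vec x$ for some $P$ if and only if $|\Sigma\vec x|=|\vec x|$. By compactness, quantum limits also have the form \eqref{eq:ax}.

\begin{proof}[Proof of theorem \ref{thm:var}]
The inequality follows from these remarks. Now let $\vec x$ be a minimiser in \eqref{eq:smin}. Choose $P$ with $P^2\Sigma\vec x=\vec x$, and let $\mathcal V=\ker(I-P^2\Sigma)$. Every unit vector $\vec y\in\mathcal V$ has $\ent(\vec y)\geq\ent(\vec x)$.

For $T>0$, let $V_T$ be the diagonal matrix whose $j$th entry is $-\log|x_j|^2$ if $x_j\neq0$, and $T$ otherwise. Let $\mathcal V_0\subseteq\mathcal V$ consist of the vectors which vanish wherever $\vec x$ does. For a unit vector $\vec y\in\mathcal V_0$, Gibbs' inequality gives
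\[
\langle\vec y,V_T\vec y\rangle\geq\ent(\vec y)\geq\ent(\vec x)=\langle\vec x,V_T\vec x\rangle ,
\]
and equality throughout forces $|\vec y|=|\vec x|$. The minimisers of this quadratic form on $\mathcal V_0$ are the unit vectors of a subspace. That subspace is $\C\vec x$, since a larger one would contain a unit vector vanishing at a point where $\vec x$ does not.

Let $\vec x_T$ be any unit eigenvector for the lowest eigenvalue of the compression of $V_T$ to $\mathcal V$. Then $\langle\vec x_T,V_T\vec x_T\rangle\leq\ent(\vec x)$, and the entries of $V_T$ are non-negative. So every limit point of $\vec x_T$ as $T\to\infty$ lies in $\mathcal V_0$, and hence is a multiple of $\vec x$. It follows that the lowest eigenvalue is simple for large $T$, for otherwise we could choose $\vec x_T\perp\vec x$. After adjusting phases, $\vec x_T\to\vec x$.

Fix a large $T$ and consider the unitary matrices $\rme^{\rmi sV_T}P^2\Sigma$ for small real $s\neq0$. By degenerate perturbation theory \cite[section II.2.3]{Kato}, the simple eigenvalue of the compression gives rise to a simple eigenvalue $\zeta_s\to1$, whose unit eigenvector can be chosen to tend to $\vec x_T$ as $s\to0$. Put $P_s=\zeta_s^{-1/2}\rme^{\rmi sV_T/2}P$, so that $P_s\to P$. By \eqref{eq:ax}, $\ker(I-U(P_s))$ is one-dimensional, and theorem \ref{thm:cdv} applies to it. Let $s\to0$ and then $T\to\infty$. As the set of quantum limits is closed, it contains the vector $\vec a$ in \eqref{eq:ax}.
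\end{proof}

\subsection{Fourier scattering matrices: combs and Gaussians}

\begin{proof}[Proof of theorem \ref{thm:main}(i)]
Write $B=qr^2$ with $q=q(B)$. For $\vec y\in\C^q$ define $\vec x\in\C^B$ by $x_{rj}=r^{-1/2}y_{j\bmod q}$, with $x_l=0$ when $r\nmid l$. Summing a geometric series shows that $\F_B\vec x$ is obtained from $\F_q\vec y$ by the same rule. (For $q=1$ this is the familiar Dirac comb \cite{DS}.) Since $\ent(\vec x)=\ent(\vec y)+\log r$, we have
\begin{equation}\label{eq:comb}
\Delta(B)\leq\Delta(q).
\end{equation}
Clearly $\Delta(1)=0$. The eigenvector $(\cos\frac\pi8,\sin\frac\pi8)$ of $\F_2$ gives $\Delta(2)<0.08$. Both values satisfy the required bound. For $q\geq3$ we use the periodic Gaussian
\begin{equation}\label{eq:theta}
\theta_j=\sum_{n\equiv j\ (\mathrm{mod}\ q)}\rme^{-\pi n^2/q}.
\end{equation}
By Poisson summation $\F_q\vec\theta=\vec\theta$, as is well known \cite{Meh}. In appendix \ref{app} we show that
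\begin{equation}\label{eq:gauss}
\ent(\vec\theta/\|\vec\theta\|)\leq\tfrac12\log q+\beta-\tfrac23\rme^{-\pi q/2},
\end{equation}
which completes the proof.
\end{proof}

\subsection{Fourier scattering matrices: lower bounds}

Give each point of $G=\Z/B\Z$ the measure $B^{-1/2}$. We denote this measure by $\lambda$, and use it in all integrals, norms and convolutions on $G$. Put $\chi(x,y)=\rme^{2\pi\rmi xy/B}$, and
\[
\F f(y)=\int f(x)\chi(x,y)\,\rmd\lambda(x),\qquad [f,h]=\int h\,\F f\,\rmd\lambda .
\]
The matrix of $\F$ is $\F_B$, and the bilinear form $[\cdot,\cdot]$ is symmetric. The Hausdorff--Young inequality says that
\begin{equation}\label{eq:HY}
|[f,h]|\leq\|f\|_r\|h\|_r,\qquad 1\leq r\leq2 .
\end{equation}
For $0<t<\frac12$ define $p$ and $p'$ by $1/p=\frac12+t$ and $1/p'=\frac12-t$. For a probability density $u$ on $G$ put
\[
N_t(B)=\max_{\|g\|_p=1}|[g,g]|,\qquad N_t(B,u)=\max_{\|w\|_2=1}|[u^tw,u^tw]| .
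\]
By H\"older's inequality, $N_t(B,u)\leq N_t(B)\leq1$. The first lemma adapts Hirschman's interpolation argument \cite{Hir}.

\begin{lemma}\label{lem:lines}
Let $\vec x$ be a unit vector with $|\F_B\vec x|=|\vec x|$, and let $u(j)=B^{1/2}|x_j|^2$. Then
\[
\ent(\vec x)-\tfrac12\log B\geq-\frac1{2t}\log N_t(B,u).
\]
\end{lemma}

\begin{proof}
Put $f(j)=B^{1/4}x_j$, so that $|f|^2=|\F f|^2=u$. The matrix $u^t\F u^t$ is complex symmetric. By the Autonne--Takagi factorisation, its operator norm is therefore $N_t(B,u)$. Consider
\[
\Phi(z)=\int\overline{\F f}\;u^z\,\F(u^zf)\,\rmd\lambda ,
\]
where $u^z=0$ wherever $u=0$. This function is entire, and bounded on $0\leq\operatorname{Re}z\leq t$. We have $|\Phi|\leq1$ on $\operatorname{Re}z=0$, and $|\Phi|\leq N_t(B,u)$ on $\operatorname{Re}z=t$. The three-lines theorem gives $|\Phi(s)|\leq N_t(B,u)^{s/t}$ for $0\leq s\leq t$. Since $\Phi(0)=1$ and
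\[
\Phi'(0)=2\int u\log u\,\rmd\lambda=-2\big(\ent(\vec x)-\tfrac12\log B\big),
\]
the lemma follows on letting $s\to0$.
\end{proof}

The next lemma separates the very large and very small values of $u$ from the others. From now on, $\lim$ denotes the limit in $n$ along a fixed non-principal ultrafilter.

\begin{lemma}\label{lem:heights}
Let $u_n$ be probability densities on $\Z/B_n\Z$. Put $N=\lim N_t(B_n)$, and
\[
m(R)=\lim\int_{\{1/R\leq u_n\leq R\}}u_n\,\rmd\lambda,\qquad m=\sup_{R>1}m(R).
\]
Then $\lim N_t(B_n,u_n)\leq\max\{Nm^{2t},4^{-t}\}$.
\end{lemma}

\begin{proof}
We suppress $n$. Let $w$ attain the maximum defining $N_t(B,u)$, and let $g=u^tw$. For $R'>R>1$, partition $G$ into
\[
\Omega_0=\{1/R\leq u\leq R\},\qquad\Omega_+=\{u>R'\},\qquad\Omega_-=\{u<1/R'\},
\]
and the remainder $\Omega_*$. Let $g_i$ and $w_i$ be the restrictions of $g$ and $w$ to $\Omega_i$, and let $m_i=\int_{\Omega_i}u\,\rmd\lambda$. H\"older's inequality gives $\|g_i\|_p\leq m_i^t\|w_i\|_2$. Hence removing $g_*$ changes $[g,g]$, in the limit, by at most $2(m-m(R))^t$. Also
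\[
\|g_+\|_1\leq (R')^{t-1/2},\quad\|g_0\|_1\leq R^{1/2-t},\quad\|g_-\|_2\leq(R')^{-t},\quad\|g_0\|_2\leq R^t .
\]
By \eqref{eq:HY} with $r=1$ and $r=2$, the terms $[g_\pm,g_\pm]$ and $[g_\pm,g_0]$ tend to zero as $R'\to\infty$, uniformly in $n$. As $m_+m_-\leq\frac14$, the remaining terms satisfy
\[
|[g_0,g_0]|+2|[g_+,g_-]|\leq N_t(B)m_0^{2t}\|w_0\|_2^2+4^{-t}\big(\|w_+\|_2^2+\|w_-\|_2^2\big).
\]
Take the limit in $n$, then let $R'\to\infty$, and finally let $R\to\infty$.
\end{proof}

Beckner \cite{Bec} proved that the Fourier transform on $\R^d$, with kernel $\rme^{2\pi\rmi x\cdot y}$, has norm $C_p^d$ from $L^p$ to $L^{p'}$, where
\[
C_p=\big(p^{1/p}/(p')^{1/p'}\big)^{1/2}<1 .
\]
Differentiating at $t=0$ shows that $-\frac1{2t}\log C_p\to\beta$ as $t\to0$. The following is proved in section \ref{sec:four}.

\begin{proposition}\label{prop:HY}
Fix $0<t<\frac12$. If $q(B_n)\to\infty$, then $\limsup_nN_t(B_n)\leq\max\{C_p,4^{-t}\}$.
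\end{proposition}

\begin{proof}[Proof of theorem \ref{thm:lower}]
We may assume that the lower limit is a finite number $h$ and, by passing to a subsequence, that it is a limit. Let $\vec x_n$ correspond to $\vec a_n$ as in \eqref{eq:ax}, and let $u_n=B_n^{1/2}|\vec x_n|^2$. A set of $o(B_n^{1/2})$ points has measure $o(1)$, so it contributes nothing to $m(R)$. Thus $m\leq1-\alpha$. Lemmas \ref{lem:lines} and \ref{lem:heights} and proposition \ref{prop:HY} give
\[
\rme^{-2th}\leq\max\{C_p(1-\alpha)^{2t},\ 4^{-t}\}.
\]
Take logarithms, divide by $-2t$, and let $t\to0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(ii) and (iii)]
If $q(B_n)\to\infty$, then theorems \ref{thm:var} and \ref{thm:lower} give $\liminf\Delta(B_n)\geq\beta$. Together with (i), this proves both directions of (ii).

Lemma \ref{lem:lines} shows that $\Delta(B)\geq0$, so \eqref{eq:comb} gives $\Delta(B)=0$ for squares. Suppose that $B$ is not a square. We use Fournier's theorem \cite{Fou}, in the form of \cite[theorem 1.4]{ET} with $k=2$. It provides an absolute constant $\eta>0$ with the following property. If $\|g\|_{4/3}=1$ and $\|\F g\|_4\geq1-\eta$, then $\|g-g'\|_{4/3}\leq\frac1{20}$ for some function
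\[
g'=c\,\lambda(K)^{-3/4}\chi(\cdot,y_0)1_{x_0+K},
\]
where $K$ is a subgroup and $|c|=1$.

Let $K^\perp$ be the annihilator of $K$ under $\chi$, and let $J=K\cap K^\perp$. Then $\lambda(K)\lambda(K^\perp)=1$, and $|\F g'|$ is $\lambda(K)^{1/4}$ times the indicator of a coset of $K^\perp$. Since $B$ is not a square, $K\neq K^\perp$. Therefore
\[
|[g',g']|\leq\lambda(K)^{-1/2}\lambda(J)=[K:J]^{-3/4}[K^\perp:J]^{-1/4}\leq2^{-1/4},
\]
and $|[g,g]|\leq2^{-1/4}+\frac1{10}<0.95$. If instead $\|\F g\|_4<1-\eta$, then $|[g,g]|<1-\eta$. Thus $N_{1/4}(B)\leq\max\{0.95,1-\eta\}$, and lemma \ref{lem:lines} with $t=\frac14$ gives (iii).
\end{proof}

\section{The Hausdorff--Young inequality on cyclic groups}\label{sec:four}

In this section we prove proposition \ref{prop:HY}. The splitting argument is a form of concentration-compactness \cite{Lio}. The passage from finite groups to a locally compact one follows ideas of Gordon \cite{Gor}, Hrushovski \cite{Hru} and Zlato\v s \cite{Zla}. Estimates like lemma \ref{lem:bohr}(a) are standard in additive combinatorics (see \cite[chapter 4]{TV} and \cite{Zla}); we include a proof.

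Suppose that the proposition fails. After passing to a subsequence, we have $q(B_n)\to\infty$ and
\begin{equation}\label{eq:contra}
N=\lim N_t(B_n)>\max\{C_p,4^{-t}\}.
\end{equation}

\subsection{Approximate groups and their duals}

We work in the ultraproduct of the groups $\Z/B_n\Z$. An \emph{internal} set or function is one given by a sequence $(X_n)$ or $(f_n)$. Sumsets, level sets and Fourier transforms of internal objects are formed for each $n$. Numerical quantities such as $\lambda(X)$, $\|f\|_r$, $[f,h]$ and $f(x)$ are limits along the ultrafilter. In particular $|[f,f]|\leq N\|f\|_p^2$.

For internal sets, write $X\prec Y$ if $X$ is covered by finitely many translates of $Y$. This relation is transitive. By choosing a maximal disjoint family of translates of $Y$ by points of $X$, we obtain Ruzsa's covering lemma:
\begin{equation}\label{eq:ruzsa}
\lambda(Y)>0\ \text{ and }\ \lambda(X+Y)<\infty\quad\Longrightarrow\quad X\prec Y-Y .
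\end{equation}
An \emph{approximate group} is an internal set $A$ with $0\in A=-A$, $0<\lambda(A)<\infty$ and $A+A\prec A$. For such a set define
\[
\rho_A(y)=\max_{x\in A}|1-\chi(x,y)|,\qquad A^\circ_\epsilon=\{\rho_A\leq\epsilon\},\qquad A^\circ=A^\circ_{1/3}.
\]
The function $\rho_A$ is even and subadditive.

\begin{lemma}\label{lem:bohr}
Let $A$ be an approximate group.
\begin{enumerate}
\item[(a)] We have $0<\lambda(A^\circ_\epsilon)<\infty$ for $0<\epsilon\leq1$.
\item[(b)] The set $A^\circ$ is an approximate group, and $A^{\circ\circ}\prec A$.
\item[(c)] If $f$ is a bounded internal function with $\operatorname{supp}f\prec A$, then $\{|\F f|\geq\eta\}\prec A^\circ$ for every $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $A^\circ_1$ we have $\operatorname{Re}\F1_A\geq\frac12\lambda(A)$. Plancherel's theorem then gives $\lambda(A^\circ_1)\leq4/\lambda(A)$.

For the lower bound, suppose that $D=A+A$ is covered by $l$ translates of $A$. Then the $k$-fold sumset $kD$ is covered by $(2k)^l$ translates of $A$. Let $\phi=\F1_D/\lambda(D)$, so that $|\phi|\leq1$ and $\int|\phi|^2\,\rmd\lambda=1/\lambda(D)$. The function $\phi^k$ is the Fourier transform of a probability density supported on $kD$. By Plancherel and Cauchy--Schwarz,
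\[
\int|\phi|^{2k}\,\rmd\lambda\geq\frac1{\lambda(kD)}\geq\frac{(2k)^{-l}}{\lambda(D)}.
\]
For $0<\eta<1$ it follows that
\[
\lambda\{|\phi|\geq1-\eta\}\geq\frac{(2k)^{-l}-(1-\eta)^{2k-2}}{\lambda(D)},
\]
which is positive for large $k$. Let $|\phi(y)|\geq1-\eta$, and put $\zeta=\phi(y)/|\phi(y)|$. For $a\in A$, both $A$ and $a+A$ lie in $D$, so
\[
|1-\chi(a,y)|^2\lambda(A)=\int_A|\chi(x,y)-\chi(x+a,y)|^2\,\rmd\lambda(x)
\leq4\int_D|\chi(x,y)-\zeta|^2\,\rmd\lambda(x)\leq8\eta\lambda(D).
\]
Thus $\{|\phi|\geq1-\eta\}\subseteq A^\circ_\epsilon$ when $\eta$ is small enough.

(b) By (a) and \eqref{eq:ruzsa} with $Y=A^\circ_{1/6}$, we have $A^\circ+A^\circ\prec A^\circ$. So $A^\circ$ is an approximate group, and hence so is $A^{\circ\circ}$. As $A\subseteq A^{\circ\circ}$, the set $A^{\circ\circ}+A$ has finite measure. Therefore $A^{\circ\circ}\prec A-A\prec A$.

(c) By splitting $f$ into finitely many pieces and translating each, we may assume that $f$ is supported in $A$. Then $|\F f(y+y')-\F f(y)|\leq\|f\|_1\rho_A(y')$. For small $\epsilon$, the set $\{|\F f|\geq\eta\}+A^\circ_\epsilon$ therefore lies in $\{|\F f|\geq\eta/2\}$, which has finite measure by Plancherel's theorem. Now apply \eqref{eq:ruzsa}.
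\end{proof}

\subsection{Concentration of the maximisers}

\begin{lemma}\label{lem:conc}
Assume \eqref{eq:contra}. Then there are an approximate group $Q$, and a bounded internal function $f$ supported in $Q$, such that
\[
\|f\|_p\leq1,\qquad|[f,f]|>C_p,\qquad Q^\circ\prec Q\prec Q^\circ_\epsilon\quad\text{for every }\epsilon>0 .
\]
\end{lemma}

\begin{proof}
Let $g=(g_n)$, where $g_n$ attains the maximum defining $N_t(B_n)$, and put $u=|g|^p$. Then $g=u^tw$ with $|w|^2=u$, so that $N_t(B_n,u_n)=N_t(B_n)$. Lemma \ref{lem:heights} and \eqref{eq:contra} force $m=1$. In other words, the truncations
\[
g_R=g\,1_{\{1/R\leq u\leq R\}}
\]
satisfy $\|g-g_R\|_p\to0$ as $R\to\infty$. Each $g_R$ is bounded, and its support has measure at most $R$. Define a finitely additive probability measure on internal sets by $\mu(X)=\|g1_X\|_p^p$. It vanishes whenever $\lambda(X)=0$.

We first find an approximate group which carries some of the mass. Choose $R$ with $[g_R,g_R]\neq0$, and let $S$ be the support of $g_R$. We have
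\[
|[g_R,g_R]|\leq\|g_R\|_{4/3}\|\F g_R\|_4,\qquad\|\F g_R\|_4^2=\|g_R*g_R\|_2\leq\|g_R\|_\infty^2\|1_S*1_S\|_2 .
\]
So there is $c>0$ such that, for $n$ in a set belonging to the ultrafilter, $S_n$ contains at least $cB_n^{3/2}$ solutions of $x_1+x_2=x_3+x_4$. Since $\#S_n\leq RB_n^{1/2}$, this is a fixed proportion of $(\#S_n)^3$. It also shows that $\lambda(S)>0$.

We apply the Balog--Szemer\'edi--Gowers theorem \cite[section 2.5]{TV} in the following form. Suppose that a finite subset $S$ of an abelian group contains at least $(\#S)^3/l$ such solutions. Then, for some $l'$ depending only on $l$, there is a symmetric set $A\ni0$ such that $\#A\leq l'\#S$, the set $A+A$ is covered by $l'$ translates of $A$, and some translate of $A$ contains at least $\#S/l'$ points of $S$. This gives an approximate group $A$ and a point $x_0$ with $\lambda(S\cap(x_0+A))>0$. As $u\geq1/R$ on $S$, we have $\mu(x_0+A)>0$.

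Next we show that finitely many translates of $A$ carry nearly all of the mass. Given $\epsilon>0$, choose $X\prec A$ and $Y\prec A^\circ$ whose $\mu$-measures are within $\epsilon^p$ of the respective suprema. Then $\mu(X'\setminus X)\leq\epsilon^p$ for every $X'\prec A$, and $\mu(Y'\setminus Y)\leq\epsilon^p$ for every $Y'\prec A^\circ$. We claim that internal sets $Z$ and $Z'$ satisfy
\begin{equation}\label{eq:orth}
|[g1_Z,g1_{Z'}]|\leq\epsilon
\end{equation}
if $Z\subseteq X$ and $Z'\cap Y=\emptyset$, and also if $Z\subseteq Y$ and $Z'\cap X=\emptyset$.

It is enough to prove this with $g_R$ in place of $g$, for every $R$. In the first case, $Y'=\{|\F(g_R1_Z)|\geq\eta\}\prec A^\circ$ by lemma \ref{lem:bohr}(c). The set $Z'\cap Y'$ contributes at most $\epsilon$ to the form, by \eqref{eq:HY}. The rest of $Z'$ contributes at most $\eta\|g_R\|_1$, and $\eta$ is arbitrary. The second case is the same, since $A^{\circ\circ}\prec A$.

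Split $g$ into its restrictions to $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and the complement of $X\cup Y$. Let $\mu_1,\dots,\mu_4$ be the masses of these four sets. By \eqref{eq:orth} and symmetry, all of the sixteen terms of $[g,g]$ are at most $\epsilon$ in modulus, except possibly those with indices $(1,1)$, $(2,3)$, $(3,2)$ and $(4,4)$. Since $2(\mu_2\mu_3)^{1/p}\leq4^{-t}(\mu_2+\mu_3)^{2/p}$, we obtain
\begin{equation}\label{eq:split}
N\leq N\mu_1^{2/p}+4^{-t}(\mu_2+\mu_3)^{2/p}+N\mu_4^{2/p}+12\epsilon .
\end{equation}
Now $2/p>1$ and $4^{-t}<N$. So \eqref{eq:split} shows that the only possible limit points of $(\mu_1,\mu_2+\mu_3,\mu_4)$ as $\epsilon\to0$ are $(1,0,0)$ and $(0,0,1)$. The second is excluded, because $\mu_4\leq1-\mu(x_0+A)+\epsilon^p$. Hence $\mu_1\to1$. We may therefore fix $\epsilon$ and $R$ such that $\mu_1>0$, and such that $f=g_R1_X$ satisfies $|[f,f]|>C_p$.

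As $\mu_1>0$, we have $\lambda(X\cap Y)>0$. So some translate of $A$ meets some translate of $A^\circ$ in a set $Z$ of positive measure. Both $A+Z$ and $A^\circ+Z$ have finite measure, and \eqref{eq:ruzsa} gives
\[
A\prec Z-Z\prec A^\circ,\qquad A^\circ\prec Z-Z\prec A .
\]
Put $Q=A\cup X\cup(-X)$. Then $A\subseteq Q\prec A$, so $Q$ is an approximate group, and $Q^\circ\subseteq A^\circ\prec Q$. Finally, for $0<\delta\leq\frac23$ the set $Q^\circ_{\delta/2}$ has positive measure and lies in $A^\circ$. By \eqref{eq:ruzsa}, $Q\prec A^\circ\prec Q^\circ_\delta$.
\end{proof}

\subsection{The limiting group}

We use three standard facts about ultraproducts \cite[chapter 1]{Cut}. A decreasing sequence of non-empty internal sets has non-empty intersection (saturation). The measure $\lambda$ extends to a countably additive measure, the Loeb measure, on any countable union of internal sets of finite measure. On an internal set of finite measure, bounded internal functions are measurable, their integrals are the limits of the finite integrals, and every bounded measurable function agrees almost everywhere with one of them.

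\begin{proof}[Proof of proposition \ref{prop:HY}]
Take $Q$ and $f$ from lemma \ref{lem:conc}. Let $H_k=k(Q+Q^\circ)$, and let $H=\bigcup_kH_k$. This is a group, and $H_k\prec Q$ for every $k$. Let $\Gamma$ be the quotient of $H$ by the subgroup on which the limiting value of $\rho_Q$ is zero, and let $\pi:H\to\Gamma$ be the projection. Then $\rho_Q$ defines an invariant metric on $\Gamma$.

Each $\pi(H_k)$ is totally bounded, since $H_k\prec Q^\circ_\epsilon$ for every $\epsilon$. It is complete by saturation, and hence compact. Also $\pi(H_1)$ contains the open ball of radius $\frac13$ about $0$. Thus $\Gamma$ is a second countable locally compact abelian group.

The preimage of an open ball is a countable union of internal sets, so $\pi$ is measurable. The preimage of a compact set is covered by finitely many translates of $Q^\circ$ by elements of $H$, and so lies in some $H_k$. The image of Loeb measure under $\pi$ is therefore non-zero, invariant, and finite on compact sets. It is a Haar measure on $\Gamma$. We give $\widehat\Gamma$ the dual Haar measure $\rmd\xi$, and write $\widehat\phi(\xi)=\int_\Gamma\phi\,\xi$.

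For $y\in Q$ we have $|1-\chi(x,y)|\leq\rho_Q(x)$. So $\chi(\cdot,y)$ descends to a continuous character $\iota(y)$ of $\Gamma$. The map $\iota:Q\to\widehat\Gamma$ is measurable, because the evaluation maps generate the Borel sets of $\widehat\Gamma$. Let $\nu$ be the image under $\iota$ of Loeb measure on $Q$. If $h$ is a bounded internal function supported in some $H_k$, and $\phi$ is its conditional expectation on $\Gamma$, then
\begin{equation}\label{eq:transfer}
\F h(y)=\widehat\phi(\iota(y)),\qquad y\in Q .
\end{equation}

We claim that $\nu\leq\rmd\xi$. Let $\phi\in C_c(\Gamma)$ with $\|\phi\|_2=1$, and choose $h$ to agree almost everywhere with $\phi\circ\pi$. Then \eqref{eq:transfer} and Plancherel's theorem on the finite groups give $\int|\widehat\phi|^2\,\rmd\nu\leq1$. Applying this to $\phi$ multiplied by a character, we get
\[
\int|\widehat\phi(\xi'-\xi)|^2\,\rmd\nu(\xi')\leq1\qquad\text{for all }\xi\in\widehat\Gamma .
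\]
The transforms of functions in $C_c(\Gamma)$ are dense in $L^2(\widehat\Gamma)$, so we may let $|\widehat\phi|^2$ run through an approximate identity. Integrating against a non-negative $\psi\in C_c(\widehat\Gamma)$ then gives $\int\psi\,\rmd\nu\leq\int\psi\,\rmd\xi$, as claimed.

By the structure theorem \cite[theorem 24.30]{HR}, $\Gamma\cong\R^d\times\Gamma_0$, where $\Gamma_0$ has a compact open subgroup. Beckner's inequality on $\R^d$, the Hausdorff--Young inequality on $\Gamma_0$, and Minkowski's integral inequality together give $\|\widehat\phi\|_{p'}\leq C_p^d\|\phi\|_p$ on $\Gamma$. Take $\phi$ to be the conditional expectation of $f$, so that $\|\phi\|_p\leq1$. By \eqref{eq:transfer},
\[
C_p<|[f,f]|\leq\|1_Q\F f\|_{p'}=\|\widehat\phi\|_{L^{p'}(\nu)}\leq\|\widehat\phi\|_{p'}\leq C_p^d .
\]
Hence $d=0$, and $\Gamma$ has a compact open subgroup.

Let $K\subseteq H$ be the preimage of this subgroup. By openness, $K$ contains $Q^\circ_\epsilon$ for some $0<\epsilon\leq\frac13$. By compactness, $K$ is then a finite union of translates of $Q^\circ_\epsilon$. So $K$ is internal, and is given by subgroups $K_n$ of $\Z/B_n\Z$. Moreover $K\subseteq\bigcup_{i=1}^l(x_i+Q)$ for some points $x_1,\dots,x_l$.

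By the pigeonhole principle, $Q^\circ_{\epsilon/2}$ has an internal subset $Z$ of positive measure on which each $\chi(x_i,\cdot)$ varies by at most $\frac13$. Every $z\in Z-Z$ lies in $K$, and satisfies $|1-\chi(x,z)|\leq\frac23$ for all $x\in K$. A non-trivial character takes some value at distance at least $\sqrt3$ from $1$, so $z\in K^\perp$.

Thus $J_n=K_n\cap K_n^\perp$ has at least $cB_n^{1/2}$ elements, for some $c>0$ and all $n$ in a set belonging to the ultrafilter. But $J_n\subseteq J_n^\perp$ and $\#J_n\cdot\#J_n^\perp=B_n$, so $(\#J_n)^2$ divides $B_n$. It follows that $q(B_n)\leq c^{-2}$ for infinitely many $n$, which is a contradiction.
\end{proof}

\section{Equi-transmitting boundary conditions}\label{sec:five}

Here the improvement comes from the zero diagonal. Averaging with the identity matrix leaves an eigenvector fixed, and makes the largest matrix entry smaller. We then use the interpolation argument of Maassen and Uffink \cite{MU}. In this section norms are taken with respect to counting measure.

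\begin{proof}[Proof of theorem \ref{thm:equi}]
Let $\Sigma$ be equi-transmitting, let $\vec x$ be a unit vector with $P^2\Sigma\vec x=\vec x$, and put $s=\sqrt{B-1}$. The matrix
\[
T=\frac{I+sP^2\Sigma}{1+s}
\]
is a contraction on $\ell^2$ and fixes $\vec x$. All of its entries have modulus $1/(1+s)$. The Riesz--Thorin theorem therefore gives
\begin{equation}\label{eq:RT}
\|\vec x\|_{p'}=\|T\vec x\|_{p'}\leq(1+s)^{-2t}\|\vec x\|_p,\qquad0<t\leq\tfrac12 ,
\end{equation}
with $p$ and $p'$ related to $t$ as before. As $t\to0$ we have $\log\|\vec x\|_p=t\,\ent(\vec x)+\mathrm O(t^2)$ and $\log\|\vec x\|_{p'}=-t\,\ent(\vec x)+\mathrm O(t^2)$. Hence $\ent(\vec x)\geq\log(1+s)$, which gives \eqref{eq:equi}.

For equality we use the classical subfield clique in Paley's conference matrix \cite{Pal}. Let $\psi$ be the quadratic character of $\mathbb F_{r^2}$, with $\psi(0)=0$. Index the bonds by $\mathbb F_{r^2}\cup\{\infty\}$, and for $x,y\in\mathbb F_{r^2}$ put
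\[
\Sigma_{xy}=\frac{\psi(x-y)}r,\qquad\Sigma_{x\infty}=\Sigma_{\infty x}=\frac1r,\qquad\Sigma_{\infty\infty}=0 .
\]
This matrix is orthogonal, and so it is equi-transmitting. Every element of $\mathbb F_r$ is a square in $\mathbb F_{r^2}$. Thus $\Sigma_{xy}=1/r$ for distinct $x,y$ in $X=\mathbb F_r\cup\{\infty\}$, and $\Sigma1_X$ equals $1$ on $X$. As $\Sigma$ preserves norms, $\Sigma1_X=1_X$. After normalisation this vector has entropy $\log(r+1)=\log(1+\sqrt{B-1})$. Theorem \ref{thm:var} now provides the required quantum limit.
\end{proof}

\begin{remark}
In terms of the R\'enyi entropies $\mathsf R_\rho$ of \cite{BW}, inequality \eqref{eq:RT} with $\sigma=2t$ reads
\[
\mathsf R_{\sigma/(1-\sigma)}(\vec a)+\mathsf R_{-\sigma/(1+\sigma)}(\vec a)\geq2\log\big(1+\sqrt{B-1}\big)+2\log2 .
\]
The Paley vector gives equality for every $\sigma$. For $\sigma=1$, the right-hand side is precisely the value computed in \cite[section 5]{BW} for the half-localised scars. Those scars are therefore exact minimisers of that R\'enyi sum.
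\end{remark}

\appendix
\section{Entropy of the periodic Gaussian}\label{app}

We prove \eqref{eq:gauss} for $q\geq3$. The lattice
\[
\Lambda=q^{-1/2}\{(n,n')\in\Z^2:\ n\equiv n'\ (\mathrm{mod}\ q)\}
\]
has covolume one, so its dual is its rotation by a right angle. By Poisson summation, $\Theta(\tau)=\sum_{v\in\Lambda}\rme^{-\pi\tau|v|^2}$ satisfies $\Theta(\tau)=\tau^{-1}\Theta(1/\tau)$. In particular $\Theta'(1)=-\frac12\Theta(1)$.

Choose $v=q^{-1/2}(n,n')\in\Lambda$ at random, with probability $\rme^{-\pi|v|^2}/\Theta(1)$. The entropy of this choice is
\[
H(n,n')=\log\Theta(1)-\Theta'(1)/\Theta(1)=\log\Theta(1)+\tfrac12 .
\]
The common residue $J$ of $n$ and $n'$ modulo $q$ has distribution $\theta_j^2/\|\vec\theta\|^2$, with $\vec\theta$ as in \eqref{eq:theta}. Given $J$, the variables $n$ and $n'$ are independent and identically distributed. Hence
\begin{equation}\label{eq:chain}
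\ent(\vec\theta/\|\vec\theta\|)=\log\Theta(1)+\tfrac12-2H(n\mid J).
\end{equation}

Write $n'=n+kq$ and apply Poisson summation in $n$. This gives
\[
\Theta(1)=\sqrt{q/2}\;M,\qquad M=\sum_{k,l\in\Z}(-1)^{qkl}\rme^{-\pi q(k^2+l^2)/2}.
\]
Put $\eta=2\sum_{l\geq1}\rme^{-\pi ql^2/2}$, so that $2\rme^{-\pi q/2}\leq\eta<0.02$. The terms of $M$ with $k=0$ sum to $1+\eta$, and $|M-1-2\eta|\leq\eta^2$. Therefore $\log M\leq2\eta$, and
\[
\mathbb P(n\neq n')=1-\frac{1+\eta}M\geq\frac{\eta(1-\eta)}{(1+\eta)^2}.
\]

Every probability distribution $(p_i)$ satisfies
\begin{equation}\label{eq:coll}
-\sum_ip_i\log p_i\geq\sum_ip_i(1-p_i)+\frac12\sum_ip_i(1-p_i)^2\geq\frac54\sum_ip_i(1-p_i).
\end{equation}
The first inequality comes from the Taylor series of the logarithm. For the second, take three independent samples. If the first two differ, then at least one of them differs from both of the other two. Thus $\sum p_i(1-p_i)\leq2\sum p_i(1-p_i)^2$.

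Applying \eqref{eq:coll} conditionally on $J$ gives $2H(n\mid J)\geq\frac52\,\mathbb P(n\neq n')\geq2.35\,\eta$. Substituting in \eqref{eq:chain}, we conclude that
\[
\ent(\vec\theta/\|\vec\theta\|)-\tfrac12\log q-\beta=\log M-2H(n\mid J)\leq-\tfrac13\eta\leq-\tfrac23\rme^{-\pi q/2}.
\]

\end{document}
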